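\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}
\newcommand{\prf}{\noindent{\em Proof}.--\ }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title{Approximate zeros and Kronecker solutions:\\
a short proof of the two conversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em 2020 Math. Subj. Class.: 11Y16, 65H10, 68Q25, 68W30}

\section{Introduction}

Let $F=(f_1,\ldots,f_n)$ be a system of polynomials in $\Z[X_1,\ldots,X_n]$
of degree at most $2$, with coefficients of absolute value at most $2^h$, and
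let $V\subseteq\C^n$ be its set of zeros. A zero $\zeta$ is {\em smooth} if
the jacobian matrix $DF(\zeta)$ is invertible. It is then isolated, hence
algebraic. Its conjugates form a $\Q$-irreducible component $W_\zeta$ of $V$,
with $D_\zeta:=[\Q(\zeta):\Q]$ points.

One may describe $\zeta$ numerically, by an {\em approximate zero}, or
symbolically, by a {\em Kronecker solution}. The main statements of Castro,
H\"agele, Morais and Pardo \cite[Theorems 19 and 20]{CHMP} are two polynomial
time conversions between these descriptions. This note derives both from one
elementary lemma on integer relations.

\medskip
\noindent The following conventions are in force.
\begin{enumerate}
\item $\|\cdot\|$ is the hermitian norm, or the operator norm it induces.
This covers every archimedean absolute value of a number field
$K\supseteq\Q[i]$, since each comes from an embedding in $\C$ that fixes $i$.
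\item $ht(z)$ is the bit length of $z\in\Q[i]^n$, and $ht(\zeta)$ is the
absolute logarithmic Weil height of $\zeta$. Logarithms are to base $2$.
\item Time is Turing machine time. To compute a point {\em to $P$ bits} is to
give a Gaussian rational point within distance $2^{-P}$ of it. For this task,
``polynomial'' includes polynomial in $P$.
\end{enumerate}
Beyond exact linear algebra and polynomial arithmetic, we use two classical
algorithms.
\begin{itemize}
\item[(A)] Given $m$ linearly independent integer vectors, one finds in
polynomial time a non-zero vector of their lattice that is at most $2^m$
times as long as a shortest one \cite[\S1]{LLL}.
\item[(B)] The complex roots of a non-zero polynomial in $\Z[T]$ can be
computed to $P$ bits in polynomial time \cite{Neff}.
\end{itemize}
The second conversion also uses random primes, factorization over
$\mathbb F_p$ and Hensel lifting, all available in probabilistic polynomial
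time \cite{GG}. Like the original, it starts from the output of the solver
of \cite{GHMP}.

\medskip
\noindent The results fall into three groups.
\begin{enumerate}
\item {\em Newton's approach.} For a quadratic system, one identity turns an
approximate zero into arbitrarily many bits of $\zeta$ and an isolating
radius.
\item {\em Kronecker's approach.} From complex or $p$-adic digits of $\zeta$,
lattice reduction produces a short list of candidate Kronecker solutions.
Testing the candidates against $F$ gives both conversions
(Theorems~\ref{th-NK} and~\ref{th-KN}). The first conversion becomes
deterministic and needs no hypothesis on $V$ away from $\zeta$.
\item {\em Application.} The computation of splitting fields in
\cite[Theorem 21]{CHMP} follows, also without randomness.
\end{enumerate}

One point of scope must be made explicit. In the first conversion we take
``approximate zero'' to mean a point that satisfies the inequality of Smale's
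$\gamma$-Theorem. The phrase is used in this way elsewhere in \cite{CHMP}:
Corollaries 8--10 there speak simply of approximate zeros, but are deduced
from Theorem 4, which assumes that inequality. The formal definition,
however, asks only for quadratic convergence, and Theorem 19 does not repeat
the inequality. Under that wider reading we do {\em not} obtain polynomial
time. We obtain quasi-polynomial time, which is polynomial for fixed $n$. We
also prove that polynomial time would decide the sign of an integer given by
a straight-line program of length $s$ in probabilistic time $2^{O(\sqrt s)}$,
which to our knowledge is open. These two facts are in the Appendix, and the
main proofs do not depend on them.

The original proofs are in the long version \cite{CHMP2}. Our comparison
relies on \cite{CHMP} and on the account in \cite[\S1.1]{AHS}. According to
the latter, the original first conversion is randomized and calls the minimal
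polynomial algorithm of Kannan, Lenstra and Lov\'asz \cite{KLL}, which needs
a height bound in advance. The principle that a short approximate relation
between algebraic numbers is exact comes from \cite{LLL} in the $p$-adic case
and from \cite{KLL} in the complex case. Just \cite{Just} extended it to
general linear relations, and Lemma~\ref{lem-rel} is a simple instance of it.
Raising the precision until a candidate passes an exact test is the strategy
of \cite{AHS}, where approximations of {\em all} points of the component are
given. Rounded Newton iteration is also classical (cf.\ \cite{SDY}).

The simplification lies in how little is asked of the lattice step. The same
lemma yields the minimal equation and the parametrization, in both
conversions, and it is analysed only for the correct guess of degree, height
and primitive element. We need no factorization over $\Q$ or over number
fields, no further elimination, and none of the height estimates for $\gamma$
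in \cite{CHMP}.

\section{Newton's approach: from an approximate zero to digits}

Write $N_F(x):=x-DF(x)^{-1}F(x)$ for the Newton operator. Since $F$ is
quadratic, $Q:=\frac12D^{(2)}F$ is a constant symmetric bilinear map, and
Smale's invariant at a smooth zero $\zeta$ is
$$\gamma=\gamma(F,\zeta)=\|DF(\zeta)^{-1}Q\|.$$

\begin{definition}\label{def-az}
A point $z\in\Q[i]^n$ is an {\em approximate zero} with associate zero $\zeta$
if all the iterates $z_k:=N_F^k(z)$ are defined and
$\|z_k-\zeta\|\le2^{-2^{k-1}}\|z-\zeta\|$ for $k\ge1$. It is a
{\em $\gamma$-approximate zero} if $\gamma\,\|z-\zeta\|\le1/4$.
\end{definition}

The constant $1/4$ is slightly more generous than the usual $(3-\sqrt7)/2$.
Let $G(z)$ be the sum of the absolute values of the real and imaginary parts
of the $n^3$ entries of $DF(z)^{-1}Q$. It is an upper bound for
$\|DF(z)^{-1}Q\|$, computable in polynomial time.

\begin{lemma}[Digits and Isolation]\label{lem-newton}
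A $\gamma$-approximate zero $z$ is an approximate zero. From $F$ and $z$ one
computes in polynomial time
\begin{enumerate}
\item an integer $\Gamma\ge1$ such that every other zero of $F$ is at distance
at least $1/\Gamma$ from $\zeta$;
\item the point $\zeta$ to $P$ bits.
\end{enumerate}
\end{lemma}

\prf Put $J:=DF(\zeta)$ and $x=\zeta+e$. Then
\begin{equation}\label{eq-taylor}
F(x)=Je+Q(e,e),\qquad DF(x)=J+2Q(e,\cdot).
\end{equation}
If $\gamma\|e\|\le1/4$, then $\|J^{-1}DF(x)-I\|\le1/2$, and therefore
\begin{equation}\label{eq-step}
\|N_F(x)-\zeta\|=\|DF(x)^{-1}Q(e,e)\|\le2\gamma\|e\|^2\le\|e\|/2 .
\end{equation}
By induction $\|z_k-\zeta\|\le2^{1-2^k}\|z-\zeta\|$, so $z$ is an approximate
zero.

i) If $F(\zeta+e)=0$ with $e\ne0$, then $e=-J^{-1}Q(e,e)$, so
$\gamma\|e\|\ge1$. Moreover
$\gamma\le\|J^{-1}DF(z)\|\,G(z)\le\frac32G(z)$. Take
$\Gamma:=1+\lceil2G(z)\rceil\ge\gamma$.

ii) Iterate $N_F$ from $z$, rounding after each step to a fixed dyadic grid
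with error at most $\eta:=2^{-P}/(8\Gamma)$. By (\ref{eq-step}), an error $e$
is followed by an error of norm at most $\|e\|/2+\eta$. Hence the condition
$\gamma\|e\|\le1/4$ persists, and after $k$ steps the error is at most
$2^{-k}\|z-\zeta\|+2\eta$. As $\|z-\zeta\|\le2\|z-N_F(z)\|$, a known
polynomial number of steps suffices, and all points met have polynomial
length. \cqfd

\section{Kronecker's approach: from digits to a geometric solution}

In dimension zero, Kronecker's notion of solution takes the following form.

\begin{definition}\label{def-K}
A {\em Kronecker solution} consists of a linear form $u$ with integer
coefficients, a squarefree $\chi\in\Z[T]$ of degree $d\ge1$, an integer
$\rho\ne0$ and polynomials $v=(v_1,\ldots,v_n)$ in $\Z[T]$ of degree at most
$d$, such that $\chi$ divides $u(v)-\rho T$ in $\Q[T]$. It {\em describes}
the set
$$Z:=\{v(\tau)/\rho\;:\;\chi(\tau)=0\}\subseteq\C^n .$$
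\end{definition}

The set $Z$ is stable under conjugation, and $u$ maps it bijectively onto the
$d$ roots of $\chi$. The two conversions read as follows.

\begin{theorem}[From Newton to Kronecker]\label{th-NK}
There is a deterministic Turing machine which, given $F$ and a
$\gamma$-approximate zero $z$ with associate zero $\zeta$, outputs a
Kronecker solution of $W_\zeta$ in time polynomial in $n$, $h$, $ht(z)$,
$D_\zeta$ and $ht(\zeta)$. No bound on $D_\zeta$ or $ht(\zeta)$ is supplied
to it.
\end{theorem}

\begin{theorem}[From Kronecker to Newton]\label{th-KN}
Assume that $V$ is finite, with $D$ points, and that $(f_1,\ldots,f_j)$ is a
radical ideal of codimension $j$ for $j<n$. Put
$\delta:=\max_{j<n}\deg V(f_1,\ldots,f_j)$. There is a bounded error Turing
machine which, given $F$ and an integer $H\ge1$, outputs a list of
$\gamma$-approximate zeros of $F$ that includes one for every smooth zero
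$\zeta$ with $ht(\zeta)\le H$. Its running time is polynomial in $n$, $h$,
$\delta$, $D$ and $H$.
\end{theorem}

No field is fixed in Theorem~\ref{th-KN}. It covers in particular the
$K$-rational zeros considered in \cite{CHMP}, which are assumed there to be
smooth.

\subsection{Reading a Kronecker solution}

Say that an algebraic point $\zeta$ has {\em size at most $t$} if
$D_\zeta\le t$ and, for some integer $1\le q\le2^t$, the numbers $q\zeta_j$
are algebraic integers all of whose complex conjugates have modulus at most
$2^t$. Then
\begin{equation}\label{eq-size}
\zeta\mbox{ has size at most }D_\zeta\,(1+ht(\zeta)).
\end{equation}
Indeed, the integers of $\Q(\zeta)$ that clear the denominators of all the
$\zeta_j$ form an ideal, which contains its own norm $q$. By the definition
of the height,
$2^{D_\zeta ht(\zeta)}=q\prod_\sigma\max(1,|\sigma\zeta_1|,\ldots,|\sigma\zeta_n|)$,
where $\sigma$ runs over the complex embeddings.

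\begin{lemma}\label{lem-read}
Given a Kronecker solution in binary, describing a set $Z$, one can do the
following in polynomial time:
\begin{enumerate}
\item compute the points of $Z$ to $P$ bits;
\item compute a bound for their size that is polynomial in the length of the
solution;
\item decide whether $Z\subseteq V$;
\item if so, decide whether all points of $Z$ are smooth, and in that case
compute an integer $\Gamma\ge1$ with $\gamma(F,\xi)\le\Gamma$ for all
$\xi\in Z$.
\end{enumerate}
\end{lemma}

\prf Let $C$ bound $|\rho|$ and the coefficients of $\chi$ and $v$, and let
$a$ be the leading coefficient of $\chi$. For each root $\tau$, the number
$a\tau$ is an algebraic integer, and $|a\tau|\le2C$ by Cauchy's bound. For
i), apply (B) and evaluate $v/\rho$. For ii), the denominator $q=|\rho a^d|$
shows that the size is at most $(d+1)\log(4C)$. For iii), check that $\chi$
divides every $f_j(v/\rho)$. For iv), check that $\Delta:=\det DF(v/\rho)$ is
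prime to $\chi$. Euclid's algorithm then gives an inverse $\Delta^*$ of
$\Delta$ modulo $\chi$. At $\xi=v(\tau)/\rho$ we have
$DF(\xi)^{-1}=\Delta^*(\tau)\operatorname{adj}DF(\xi)$, and $|\tau|\le2C$
gives $\Gamma$. \cqfd

\subsection{One lattice lemma}

Let $R$ be one of the following two kinds of ring.
\begin{itemize}
\item {\em Complex case:} $R=\C$. For an integer $N\ge1$, an
{\em $N$-approximation} of $a\in R$ is a Gaussian integer $\hat a$ with
$|\hat a-Na|\le1$.
\item {\em $p$-adic case:} $R=\Z_p[T]/(g)\cong\Z_p^e$, where $g\in\Z[T]$ is
monic of degree $e$ and irreducible modulo $p$. This is the ring of integers
of an unramified extension of $\Q_p$. For $N$ a power of $p$, an
{\em $N$-approximation} of $a\in R$ is a vector $\hat a\in\Z^e$ congruent to
$a$ modulo $N$.
\end{itemize}
For an algebraic point $\zeta\in R^n$, the size and the set
$W_\zeta\subseteq\C^n$ are defined through the complex embeddings of
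$\Q(\zeta)$.

\begin{lemma}[Relations]\label{lem-rel}
There is a polynomial time algorithm which, from $N$ and $N$-approximations
of $a_1,\ldots,a_m\in R$, returns a vector $c\in\Z^m$ with the following
property. Suppose that
\begin{itemize}
\item the $\Q$-span of the $a_j$ is a number field $E$ of degree $m-1$;
\item for some integer $1\le q\le A$, the $b_j:=qa_j$ are algebraic integers
whose complex conjugates have modulus at most $A$;
\item $N\ge(2mA)^{2m^2}$.
\end{itemize}
Then $c\ne0$ and $\sum c_ja_j=0$.
\end{lemma}

\prf Apply (A) to the lattice of all vectors
$$\Big(c,\ \sum c_j\hat a_j\Big)\in\Z^m\times\Z[i]
\qquad\mbox{or}\qquad
\Big(c,\ N\sum c_j\hat a_j+N^2c'\Big)\in\Z^m\times\Z^e,$$
according to the case, where $c\in\Z^m$ and $c'\in\Z^e$. In the $p$-adic case
use instead its sublattice where the second block vanishes, that is,
$\{c:\sum c_j\hat a_j\equiv0\bmod N\}$. This has rank $m$, and a Hermite
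normal form gives a basis of it in polynomial time \cite{KB}. Return the
first block $c$ of the vector found. In both cases $c\ne0$.

{\em The lattice has a short vector.} The trace form of $E$ is
non-degenerate, so the relations among the $b_j$ form the kernel of the
integer matrix $(\mathrm{Tr}\,b_jb_k)$. This matrix has rank $m-1$ and
entries bounded by $mA^2$. A non-zero column of its adjugate is therefore a
relation $c^0$ with entries bounded by $(mA)^{2m-2}$. It gives a lattice
vector of length at most $2\sum|c^0_j|\le(mA)^{2m}$. Hence the vector found
by (A) has length at most $B:=(2mA)^{2m}$. Note that $(2mAB)^{m-1}<N$.

{\em A short vector is a relation.} The conjugates of the algebraic integer
$\beta:=\sum c_jb_j$ have modulus at most $mAB$. Suppose $\beta\ne0$, so that
its norm $\nu$ from $E$ to $\Q$ is a non-zero integer. In the complex case
$$N|\beta|\le q\Big(\Big|\sum c_j\hat a_j\Big|+\sum|c_j|\Big)\le2mAB,$$
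whence $|\nu|\le(2mAB)^{m-1}/N<1$. In the $p$-adic case $\beta\in NR$, and
$\nu/\beta$ is an algebraic integer of $E$, hence lies in $R$. So $N$ divides
$\nu$, although $|\nu|\le(mAB)^{m-1}<N$. Both conclusions are absurd. \cqfd

\begin{proposition}[List of Candidates]\label{prop-list}
Given an integer $t\ge1$ and a point $\zeta\in R^n$ to $(nt)^{O(1)}$ bits, or
$p$-adic digits, one computes in time polynomial in $t$ and the length of
these data a list $\mathcal L_t$ of Kronecker solutions. If $\zeta$ is
algebraic of size at most $t$, some member of $\mathcal L_t$ describes
$W_\zeta$.
\end{proposition}

\prf Put $A:=(2^t(nt^2)^n)^t$, and let $N$ be the least power of $2$, or of
$p$, that is at least $(2(t+1)A)^{2(t+1)^2}$. For all integers $1\le d\le t$
and $1\le s\le nt^2$, put
$$u:=X_1+sX_2+\cdots+s^{n-1}X_n,\qquad\theta:=u(\zeta)$$
(the usual family of separating forms, cf.\ \cite{Rou}). Apply
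Lemma~\ref{lem-rel} to the $n+1$ tuples
$$(1,\theta,\ldots,\theta^{d-1},\alpha),\qquad
\alpha=\theta^d,\ \zeta_1,\ \ldots,\ \zeta_n .$$
Read the first output as an equation $\chi(\theta)=0$. Read the others, over
a common denominator, as equations $\rho\zeta_j=v_j(\theta)$. Put
$(u,\chi,\rho,v)$ on the list if it satisfies Definition~\ref{def-K}.

Suppose that $\zeta$ has size at most $t$, with denominator $q$. The stated
precision then yields the required $N$-approximations, because in the complex
case $|\zeta_j|\le2^t$. Two distinct points of $W_\zeta$ have the same image
under $u$ for at most $n-1$ values of $s$. So for some $s$ in our range, $u$
is injective on $W_\zeta$ and $\theta$ generates $\Q(\zeta)$. For this $s$
and for $d=D_\zeta$, the hypotheses of Lemma~\ref{lem-rel} hold, with
$m=d+1$ and denominator $q^t$. All $n+1$ equations are therefore true. Their
last coefficients are non-zero, since $1,\ldots,\theta^{d-1}$ are
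independent. Thus $\chi$ is a minimal polynomial of $\theta$ and
$\zeta=v(\theta)/\rho$. This is a Kronecker solution of $W_\zeta$. \cqfd

\subsection{Proof of Theorem~\ref{th-NK}}\label{sub-NK}

Lemma~\ref{lem-newton} provides the bits of $\zeta$ and an isolating radius
$1/\Gamma$. Call a Kronecker solution {\em good} if its set $Z$ satisfies
$\zeta\in Z\subseteq V$. This can be decided in polynomial time by
Lemma~\ref{lem-read}. First check that $Z\subseteq V$. Then compute $\zeta$
and the points of $Z$ to within $1/(8\Gamma)$. We have $\zeta\in Z$ exactly
when one of the latter approximations is within $1/(2\Gamma)$ of the former.

The machine works in two steps.
\begin{enumerate}
\item Compute $\mathcal L_1,\mathcal L_2,\ldots$ until a good solution
appears. From that solution, compute an integer bound $t^*$ for the size of
$\zeta$ by Lemma~\ref{lem-read}~ii).
\item Output a good member of $\mathcal L_{t^*}$ of least degree.
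\end{enumerate}
By (\ref{eq-size}) and Proposition~\ref{prop-list}, the first step ends at
some $t\le\lceil D_\zeta(1+ht(\zeta))\rceil$. Hence $t^*$ and the total time
are polynomially bounded. The set described by any good solution contains
$W_\zeta$, because it is stable under conjugation. Since $\mathcal L_{t^*}$
contains a solution describing $W_\zeta$ itself, the output describes
$W_\zeta$. \cqfd

\subsection{Proof of Theorem~\ref{th-KN}}

The Kronecker solution to be converted comes from the following result of
Giusti, Heintz, Morais and Pardo \cite{GHMP}, in the form quoted in
\cite{CHMP}. {\em Under the hypotheses of Theorem~\ref{th-KN}, a bounded
error machine computes in time polynomial in $n,h,\delta$ a Kronecker
solution $(u,\chi,\rho,v)$ of $V$, whose integer coefficients are given by
straight-line programs.} These integers may be too long to write down, but
they can be evaluated modulo any integer. We therefore use $p$-adic digits.

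The product of $\rho$, the leading coefficient of $\chi$ and the discriminant
of $\chi$ is a non-zero integer with at most $2^\lambda$ bits, where
$\lambda$ is a fixed polynomial in the length of the solver's output. With
probability above $0.99$, a random prime $p<2^{2\lambda+20}$ does not divide
it. Factor $\chi$ modulo such a prime. For each irreducible factor, with
monic lift $g$, Hensel's Lemma lifts the class of $T$ to a root $\tau_g$ of
$\chi$ in $R_g:=\Z_p[T]/(g)$. The point $x_g:=v(\tau_g)/\rho\in R_g^n$ is
thus computable modulo $p^k$ in time polynomial in $k$ and the data.

Every $\zeta\in V$ is conjugate to some $x_g$. Indeed, write
$\chi=\mu\mu_1$ in $\Z[T]$, where $\mu$ is the primitive minimal polynomial
of $u(\zeta)$, and choose $g$ dividing $\mu$ modulo $p$. As $\chi$ is
squarefree modulo $p$, the element $\mu_1(\tau_g)$ is a unit. So
$\mu(\tau_g)=0$, and the embedding $u(\zeta)\mapsto\tau_g$ sends $\zeta$ to
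$x_g$.

Now compute the list $\mathcal L_t$ of every $x_g$, with $t:=D(1+H)$. By
(\ref{eq-size}) and Proposition~\ref{prop-list}, these lists contain a
solution of $W_\zeta$, written in binary, for every $\zeta\in V$ of height at
most $H$. Using Lemma~\ref{lem-read}, keep the members that describe only
smooth zeros of $F$. Conjugates of a smooth zero are smooth, so no required
zero is lost. For each member kept, compute $\Gamma$ as in
Lemma~\ref{lem-read}~iv) and output its points to within $1/(4\Gamma)$. \cqfd

\section{Application: splitting fields and Lagrange resolvents}

The argument of Section~\ref{sub-NK} uses only the bits of $\zeta$, an
isolating radius and the test $Z\subseteq V$. It therefore applies to
equations of any degree, with time also polynomial in that degree. This gives
a deterministic form of \cite[Theorem 21]{CHMP}. For the splitting field
itself, a bound of this kind goes back to Landau \cite{Lan}.

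\begin{theorem}[Splitting Field]
Let $f\in\Z[X]$ have degree $d$ and coefficients bounded by $2^h$. In time
polynomial in $d$, $h$ and $\#\mathrm{Gal}(f)$ one computes approximate zeros
for all roots of the squarefree part of $f$, a Kronecker description of the
splitting field, and a Lagrange resolvent.
\end{theorem}

\prf We may assume $f$ squarefree, with roots $\alpha_1,\ldots,\alpha_d$.
Inverting $f'$ modulo $f$, as in Lemma~\ref{lem-read}~iv), gives an integer
$\Gamma\ge1$ of polynomial length with
$|f^{(k)}(\alpha_j)/(k!f'(\alpha_j))|\le\Gamma^{k-1}$ for all $j$ and all
$k\ge2$. By Smale's $\gamma$-Theorem \cite[Ch.~8]{BCSS}, every point within
$(3-\sqrt7)/(2\Gamma)$ of a root is an approximate zero, and (B) supplies
such points. By Taylor's formula, distinct roots are at least $1/(2\Gamma)$
apart, so they can be numbered consistently at all higher precisions.

Apply Section~\ref{sub-NK} to the zero $\zeta=(\alpha_1,\ldots,\alpha_d)$ of
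the system $f(X_1)=\cdots=f(X_d)=0$. Here $D_\zeta=\#\mathrm{Gal}(f)$, and
$ht(\zeta)\le h+1$ by Cauchy's bound. In the resulting solution,
$\Q[T]/(\chi)$ is the splitting field, the $v_j/\rho$ are the roots of $f$ in
it, and $\chi$ is the resolvent attached to $u$. The resolvent of a generic
form $\sum U_jX_j$ is, up to a constant, the Sylvester determinant
$\mathrm{Res}_T(\chi,\rho Y-\sum U_jv_j)$. \cqfd

\appendix
\section*{Appendix: approximate zeros outside the $\gamma$-ball}

Outside the ball $\gamma\|z-\zeta\|\le1/4$, the exact Newton orbit may pass
extremely close to points where $DF$ is singular, and rounding is no longer
safe. Recall that PosSLP \cite{ABKM} asks whether the integer computed from
$1$ by a straight-line program with operations $+,-,\times$ is positive. See
\cite{Mei} for recent upper bounds.

\begin{proposition}
Consider the task of Theorem~\ref{th-NK} for arbitrary approximate zeros in
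the sense of Definition~\ref{def-az}, and put
$L:=n+h+ht(z)+D_\zeta+ht(\zeta)$.
\begin{enumerate}
\item The task can be done in deterministic time $L^{O(\log2n)}$.
\item Suppose that a bounded error machine does it in time $L^{O(1)}$, even
just for systems satisfying the hypotheses of Theorem~\ref{th-KN}. Then
PosSLP for programs of length $s$ can be decided with bounded error in time
$2^{O(\sqrt s)}$.
\end{enumerate}
\end{proposition}

\noindent{\em Proof of i)}.--\ The number
$\varepsilon_k:=2^{-2^{k-1}}\lceil2\|z-z_1\|\rceil$ bounds $\|z_k-\zeta\|$.
Compute exact iterates until $G(z_k)\varepsilon_k\le1/8$. Then
(\ref{eq-taylor}) gives $\|DF(z_k)^{-1}J-I\|\le1/4$, so
$\gamma\le\frac43G(z_k)$. Hence $z_k$ is a $\gamma$-approximate zero, and
Theorem~\ref{th-NK} applies to it.

The test succeeds as soon as $\gamma\varepsilon_k\le1/(32n^3)$, since then
$G(z_k)\le4n^3\gamma$. By Proposition~\ref{prop-list}, $W_\zeta$ has a
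Kronecker solution of length $L^{O(1)}$, so $\gamma\le2^{L^{O(1)}}$ by
Lemma~\ref{lem-read}~iv). Thus $O(\log L)$ steps suffice. Write each iterate
over a common denominator. By Cramer's rule, a step takes integers of $\ell$
bits to integers of $O(n(\ell+h+\log2n))$ bits. The bound follows. \cqfd

\noindent{\em Proof of ii)}.--\ We make a Newton orbit evaluate the program,
record the sign, and erase everything else. The first step is the classical
scaled Newton iteration for the sign function. The second is suggested by the
link between Newton iterates and the dimension of derivation trees
\cite{EKL}.

{\em Step 1: normalizing.} Let the program compute $a$. Replacing $a$ by
$2a-1$ and enlarging $s$ by a constant, we may assume that
$1\le|a|\le2^{2^s}$ and that $s$ is large. For $\omega\ge1$, the map
$x\mapsto(x/\omega+\omega/x)/2$ preserves signs and sends
$1\le|x|\le\omega^2$ into $1\le|x|\le\omega$. For $\omega=1$ it is Heron's
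map, which squares $\kappa(x):=(|x|-1)/(|x|+1)$. Apply it to $a$ with
$\omega=2^{2^{s-1}},2^{2^{s-2}},\ldots,2$, and then $s$ times with
$\omega=1$. In $O(s)$ rational operations we reach a number $b$ with the sign
of $a$ such that
$$1\le|b|\le2,\qquad\kappa(b)\le2^{-2^s}.$$
Keep numerators and denominators separately, rescaling both by the same
constant at each operation. This gives a circuit with one input $c$ and
$O(s)$ gates of the types $(x\pm y)/2$ and $xy/3$. (Halving uses the gate
$0=(c-c)/2$.) It has two gates $g_1,g_2$ whose values $A_1,A_2$ at $c=1$
satisfy $A_2\ne0$ and $A_1/A_2=2-2b$.

{\em Step 2: few stages.} Cut the circuit into $r=O(\sqrt s)$ consecutive
blocks of at most $\sqrt s$ gates. Unfold each gate into a formula of size
$2^{O(\sqrt s)}$ whose leaves are $c$ or gates of earlier blocks. For any
such formula $\varphi$ and any node $x$, one can compute $x\varphi/3$ with
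linearly many gates, multiplying only by leaves. Indeed, if
$\varphi=(\varphi_1\pm\varphi_2)/2$, combine $x\varphi_1/3$ and
$x\varphi_2/3$. If $\varphi=\varphi_1\varphi_2/3$, form
$(x\varphi_1/3)\varphi_2/3$. Now compute each formula recursively, treating a
product $\varphi_1\varphi_2/3$ by this procedure with $x=\varphi_1$. The new
circuit has size $2^{O(\sqrt s)}$ and $r$ stages, and every product has a
factor from an earlier stage, with $c$ as stage $0$.

{\em Step 3: the system.} Take variables $x,p_0,\ldots,p_{r+4},c$, then one
variable per gate, then $\alpha,\beta,y,w$. The equations, in this order, are
$$x=0,\qquad p_0=0,\qquad p_j=-p_{j-1}^2\quad(1\le j\le r+4),\qquad
c=\textstyle\sum_jp_j,$$
the gate equations with denominators cleared, and
$$\alpha=p_{r+2}\,g_1,\qquad\beta=1+(p_{r+1}+p_{r+2}+p_{r+3})(g_2-1),\qquad
\beta y=\alpha,\qquad w^2=1-y.$$
There are two zeros, both smooth: $\beta=1$, $w=\pm1$, and all other
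coordinates $0$. Let $\zeta$ be the one with $w=\operatorname{sign}a$. For
$j<n$, the first $j$ equations generate the ideal
$(X_1-\zeta_1,\ldots,X_j-\zeta_j)$, so the hypotheses of Theorem~\ref{th-KN}
hold. Let $z$ be the point with $p_0=c=\beta=w=1$,
$x=M:=6n\,2^{2^{2r+4}}$, and all other coordinates $0$.

{\em Step 4: the orbit.} Denote new values by primes. A Newton step solves
the equations after replacing each product $\xi\eta$ by
$$\xi'\eta+\xi\eta'-\xi\eta=\xi'\eta'-(\xi'-\xi)(\eta'-\eta).$$
So a product is evaluated exactly whenever one factor does not move. We read
off the $k$-th iterate variable by variable.
\begin{itemize}
\item We have $x=0$ for $k\ge1$. Next, $p_j=1$ if $k=j$ and $p_j=0$
otherwise. So $c=1$ for $k\le r+4$, and $c=0$ afterwards.
\item All gates stay in $[-1,1]$. By induction along the circuit, a gate of
stage $j$ holds its value at $c=1$ for $j\le k\le r+4$, and is $0$ for
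$k\ge r+5+j$.
\item Hence $\alpha=A_1$ for $k=r+2$, and $\alpha=0$ otherwise. Likewise
$\beta=A_2$ for $r+1\le k\le r+3$, and $\beta=1$ otherwise.
\item Hence $y=2-2b$ for $k=r+2$, and $y=0$ otherwise.
\item Since $w'=(w^2+1-y')/(2w)$, we have $w=1$ for $k\le r+1$ and $w=b$ for
$k=r+2$. Afterwards $w$ follows Heron's map.
\end{itemize}
The jacobian is triangular, and its diagonal consists of non-zero constants,
$\beta$ and $2w$. So all iterates are defined. For $1\le k<2r+5$ we have
$\|z_k-\zeta\|\le6n$. For $k\ge2r+5$ only $w$ differs from its limit, and
since $s\ge r+2$,
$$\|z_k-\zeta\|\le3\kappa(w)\le3\cdot2^{-2^{s+k-r-2}}\le3\cdot2^{-2^k}.$$
In both ranges $\|z_k-\zeta\|\le2^{-2^{k-1}}M\le2^{-2^{k-1}}\|z-\zeta\|$.
Thus $z$ is an approximate zero with associate zero $\zeta$. Finally
$D_\zeta=1$, $ht(\zeta)=0$ and $L=2^{O(\sqrt s)}$, and a Kronecker solution
of $W_\zeta=\{\zeta\}$ reveals the sign of $a$. \cqfd

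\end{document}
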